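\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ns}{\mathcal{N}_s}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Symmetry breaking and optimal stability]{Symmetry, symmetry breaking and optimal stability for an overdetermined nonlocal Neumann condition}
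\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fractional torsion problem in a bounded open set $\Omega\subseteq\R^n$, with the extra requirement that the nonlocal normal derivative be constant on the exterior parallel surface at distance $t$. Gatti, Scheuer and Weth proved that $\Omega$ is a ball when it is regular open and $t$ is below the reach of $\overline\Omega$. We show that the restriction on $t$ can be dropped if $\partial\Omega$ is connected and real-analytic, but not if it is merely connected and $C^\infty$: for all $n\ge2$, $s\in(0,1)$ and $t>0$ there is a smooth counterexample diffeomorphic to a ball.

We also obtain the optimal stability estimate. Under an exterior sphere condition of radius $t$, the distance of $\Omega$ from a ball is comparable to the oscillation of the nonlocal normal derivative. The linear stability bound extends to non-negative solutions of semilinear equations with any locally Lipschitz nonlinearity.
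\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and $s\in(0,1)$. For a non-empty bounded open set $\Omega\subseteq\R^n$ and $t>0$, put
\[
\Gamma_t:=\{x\in\R^n\mid \dist(x,\Omega)=t\}=\partial(\Omega+B_t).
\]
This paper deals with the fractional torsion problem
\begin{equation}\label{eq:torsion}
(-\Delta)^s u=1\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,
\end{equation}
supplemented by the condition
\begin{equation}\label{eq:over}
\Ns u\ \text{ is constant on }\Gamma_t .
\end{equation}
The operator $(-\Delta)^s$ has kernel $c_{n,s}|x-y|^{-n-2s}$, and
\[
\Ns u(x):=c_{n,s}\int_\Omega\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\qquad x\in\R^n\setminus\overline\Omega,
\]
is the nonlocal normal derivative of Dipierro, Ros-Oton and Valdinoci~\cite{DRV}. Balls satisfy~\eqref{eq:over} for every $t$. We ask which other sets do, and how far from a ball $\Omega$ can be when~\eqref{eq:over} holds approximately.

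Questions of this kind go back to Serrin~\cite{Ser}, whose moving plane argument was made quantitative by Aftalion, Busca and Reichel~\cite{ABR}. The fractional version of Serrin's theorem is due to Fall and Jarohs~\cite{FJ}, and its stability to Dipierro, Poggesi, Thompson and Valdinoci~\cite{DPTV2}. Solutions which are constant on an \emph{interior} parallel surface are treated in~\cite{CMS} for the Laplacian and in~\cite{CDPPV,DPTV1} for the fractional Laplacian.

Problem~\eqref{eq:torsion}--\eqref{eq:over} was introduced by Gatti, Scheuer and Weth~\cite{GSW}. They proved that $\Omega$ is a ball if it is regular open and $t$ is smaller than the reach $r_\Omega$ of $\overline\Omega$, in the sense of Federer~\cite{Fed}. They also obtained H\"older stability estimates and semilinear extensions. Akbayir~\cite{Akb} recently went beyond the reach, mostly for more general operators. For regular open sets he proved rigidity in each of the following cases: $\Omega$ is star-shaped; $\Omega$ is Steiner symmetric in one direction; $\R^n\setminus\overline\Omega$ is connected and the convex hull of $\Omega$ lies within distance $t$ of $\Omega$; $r_\Omega>0$ and the condition is imposed on the whole outer normal image of $\partial\Omega$ at distance $t$, which is larger than $\Gamma_t$ when $t>r_\Omega$. In the last case he also gave a stability estimate for $C^2$ boundaries.

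Some hypothesis is necessary, because an annulus whose hole has radius less than $t$ satisfies~\eqref{eq:over}, as noted in~\cite{Akb}. The results above leave open whether holes are the only obstruction, that is, whether rigidity holds for all $t>0$ when $\Omega$ is regular open and $\R^n\setminus\overline\Omega$ is connected. We answer this question in the negative, and we determine the optimal form of the stability estimate.

\subsection{Symmetry results.}

For analytic boundaries, holes are indeed the only obstruction.

\begin{theorem}\label{th:analytic}
Let $\Omega\subseteq\R^n$ be a bounded open set whose boundary is a connected real-analytic hypersurface. If the solution of~\eqref{eq:torsion} satisfies~\eqref{eq:over} for some $t>0$, then $\Omega$ is a ball.
\end{theorem}

This is false for $C^\infty$ boundaries, even with the simplest topology.

\begin{theorem}\label{th:counter}
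For every $n\ge2$, $s\in(0,1)$ and $t>0$ there is a bounded domain $\Omega\subseteq\R^n$ of class $C^\infty$, with $\overline\Omega$ diffeomorphic to $\overline{B_1}$, which is not a ball and for which the solution of~\eqref{eq:torsion} satisfies~\eqref{eq:over}. The set $\Gamma_t$ is a topological sphere, smooth except at one conical point.
\end{theorem}

In our example $\Gamma_t$ has the shape of an apple, and $\Ns u$ has a saddle point at the bottom of the dimple. A singular point cannot be avoided: if $\R^n\setminus\overline\Omega$ is connected and $\Gamma_t$ is a $C^1$ hypersurface, then $r_\Omega\ge t$ by~\cite[Lemma~3.3]{Akb}, and Theorem~\ref{th:sym} below applies.

Our remaining results use the exterior sphere condition of radius $t$:
\begin{equation}\label{eq:E}\tag{$E_t$}
\text{every }p\in\partial\Omega\text{ lies on the boundary of a ball }B_t(x)\subseteq\R^n\setminus\Omega .
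\end{equation}
The center $x$ then belongs to $\Gamma_t$. By~\cite[Theorem~4.8]{Fed}, a regular open set satisfies~\eqref{eq:E} whenever $t\le r_\Omega$. Under this condition we can treat the problem
\begin{equation}\label{eq:semi}
(-\Delta)^s u=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,\qquad u\ge0,\quad u\not\equiv0 .
\end{equation}
Throughout, $f:[0,+\infty)\to\R$ is locally Lipschitz, and solutions are bounded weak solutions. We assume neither $f(0)\ge0$ nor $u>0$ in $\Omega$.

\begin{theorem}\label{th:sym}
Let $\Omega$ be a bounded open set satisfying~\eqref{eq:E}. If a solution of~\eqref{eq:semi} satisfies~\eqref{eq:over}, then $\Omega$ is a ball.
\end{theorem}

Annuli show that the radius $t$ in~\eqref{eq:E} cannot be replaced by a smaller one.

\subsection{Stability results.}

Following~\cite{ABR,GSW}, we set
\begin{gather*}
\rho(\Omega):=\inf\{R-r\mid B_r(x)\subseteq\Omega\subseteq B_R(x),\ x\in\Omega\},\\
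[g]_{\Gamma_t}:=\sup_{x,y\in\Gamma_t,\ x\ne y}\frac{|g(x)-g(y)|}{|x-y|}.
\end{gather*}
For $t<r_\Omega$, it is shown in~\cite{GSW} that $\rho(\Omega)\le C[\Ns u]_{\Gamma_t}^{1/(2+s)}$ under a uniform interior sphere condition. Without that condition, the exponent obtained there is $1/(2+2s)$, for connected $\Omega$. We prove that the correct exponent is $1$, and that the Lipschitz semi-norm can be replaced by the weaker deficit $\osc_{\Gamma_t}\Ns u$. For the torsion problem the resulting inequality can be reversed, so it is optimal.

\begin{theorem}\label{th:twosided}
Let $\Omega$ be a bounded open set satisfying~\eqref{eq:E}, and let $u$ solve~\eqref{eq:torsion}. Then
\[
C^{-1}\osc_{\Gamma_t}\Ns u\le\rho(\Omega)\le C\osc_{\Gamma_t}\Ns u,
\]
where $C$ depends only on $n$, $s$, $t$, an upper bound for $\diam(\Omega)$ and a lower bound for $|\Omega|$.
\end{theorem}

The bound on $\rho(\Omega)$ holds for every nonlinearity.

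\begin{theorem}\label{th:osc}
Let $\Omega$ be a bounded open set satisfying~\eqref{eq:E}, and let $u$ solve~\eqref{eq:semi}. Suppose that
\[
\diam(\Omega)\le D,\qquad \|f\|_{C^{0,1}([0,\|u\|_{L^\infty}])}\le L,\qquad \|u\|_{L^1}\ge M_0>0 .
\]
Then $\rho(\Omega)\le C\osc_{\Gamma_t}\Ns u$, with $C$ depending only on $n,s,t,D,L,M_0$.
\end{theorem}

With the Lipschitz semi-norm, the constant is explicit and does not involve $f$.

\begin{theorem}\label{th:lip}
Let $\Omega$ be a bounded open set satisfying~\eqref{eq:E}, and let $u$ solve~\eqref{eq:semi}. Then
\[
\rho(\Omega)\le\frac{4\,(\diam(\Omega)+t)^{n+2s+2}}{c_{n,s}\,(n+2s)\,\|u\|_{L^1}}\,[\Ns u]_{\Gamma_t}.
\]
\end{theorem}

The gain in the exponent has a simple source. Following~\cite{CFMN}, the argument of~\cite{GSW} estimates the volume of the part of $\Omega$ not covered by its reflection. We use instead the full first moment of the difference between $u$ and its reflection. This moment equals $\|u\|_{L^1}$ times the distance from the plane to the barycenter of $u$. To pass to the oscillation, we replace $\Gamma_t$ by a nearby level set of $\Ns u$ and run the moving plane method with an error measured in $L^1$.

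\subsection{Structure of the paper.}

Section~\ref{sec:prelim} recalls standard facts. Section~\ref{sec:sym} develops the moving plane tools and proves Theorems~\ref{th:analytic} and~\ref{th:sym}. The stability results are proved in Section~\ref{sec:stab}. Section~\ref{sec:counter}, which relies only on Section~\ref{sec:prelim}, contains the proof of Theorem~\ref{th:counter}.

\section{Preliminaries}\label{sec:prelim}

We write $a:=n+2s$ and $k(x):=|x|^{-a}$, and we denote the norm of $L^q(\R^n)$ by $\|\cdot\|_q$.

\subsection{Fractional setting.}

For a bounded open set $A$, let $\cH^s_0(A)$ consist of the functions in $H^s(\R^n)$ which vanish a.e.\ outside $A$, and let
\[
\cE(g,\phi):=\frac{c_{n,s}}2\iint(g(x)-g(y))(\phi(x)-\phi(y))\,k(x-y)\,dx\,dy .
\]
The equation in~\eqref{eq:semi} means that $u\in\cH^s_0(\Omega)\cap L^\infty(\R^n)$ and $\cE(u,\phi)=\int f(u)\phi$ for all $\phi\in\cH^s_0(\Omega)$.

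If $g\in H^s(\R^n)$, $c\ge0$ and $\phi=\max\{g-c,0\}$, then $\cE(g,\phi)\ge\cE(\phi,\phi)$. Hence $\cE(g,\phi)\le0$ implies $g\le c$; we call this the comparison principle. For non-negative $g,\phi\in H^s(\R^n)$ with $g\phi=0$ a.e., we have
\begin{equation}\label{eq:disjoint}
\cE(g,\phi)=-c_{n,s}\iint\phi(x)g(y)\,k(x-y)\,dx\,dy .
\end{equation}
By the explicit formula for the Green function of a ball, see~\cite{Buc}, the Green operator $\G$ of $B_D$ has a non-negative symmetric kernel bounded by $C(n,s,D)|x-y|^{s-n}$. Thus
\begin{equation}\label{eq:green}
\|\G\one_A\|_\infty\le C(n,s,D)\,|A|^{s/n}\qquad\text{for measurable }A\subseteq B_D .
\end{equation}

\subsection{Torsion functions.}

Let $\tau_A$ be the solution of~\eqref{eq:torsion} in $A$. It is non-negative and increases with $A$, and $\tau_{\kappa A}(\kappa x)=\kappa^{2s}\tau_A(x)$ for $\kappa>0$. In particular, $\|\tau_{\kappa A}\|_1=\kappa^a\|\tau_A\|_1$. Since $\tau_{B_r}$ is a fixed multiple of $(r^2-|x|^2)_+^s$, we have
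\begin{equation}\label{eq:lower}
\tau_A\ge c(n,s)\dist(\cdot,\R^n\setminus A)^{2s}.
\end{equation}
If $\Omega$ satisfies~\eqref{eq:E} and $\diam(\Omega)\le D$, then
\begin{equation}\label{eq:upper}
\tau_\Omega\le C(n,s,t,D)\dist(\cdot,\R^n\setminus\Omega)^{s}.
\end{equation}
Indeed, for $p$ and $x$ as in~\eqref{eq:E}, $\Omega$ lies in the annulus $B_{D+2t}(x)\setminus\overline{B_t(x)}$. The torsion function of the annulus vanishes at $p$ and belongs to $C^s(\R^n)$ by~\cite[Proposition~1.1]{RS}.

\begin{lemma}\label{lem:cont}
The torsion functions of the open subsets of a fixed ball form a precompact subset of $L^1(\R^n)$. Let $A_j,A$ be such subsets, with $|A_j\setminus A|\to0$. Assume either that $A\subseteq A_j$ for all $j$, or that $A$ is smooth and each compact subset of $A$ lies in $A_j$ for large $j$. Then $\tau_{A_j}\to\tau_A$ in $L^1(\R^n)$.
\end{lemma}

\begin{proof}
The identity $\cE(\tau_A,\tau_A)=\|\tau_A\|_1$ gives a uniform bound in $H^s(\R^n)$, hence precompactness. Any weak limit point $g$ of $\tau_{A_j}$ belongs to $\cH^s_0(A)$. It satisfies $\cE(g,\phi)=\int\phi$ for all $\phi\in\cH^s_0(A)$ in the first case, and for all $\phi\in C_c^\infty(A)$ in the second. For smooth $A$ the latter functions are dense in $\cH^s_0(A)$ by~\cite[Theorem~1.4.2.2]{Gri}. So $g=\tau_A$.
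\end{proof}

\subsection{Potentials.}

For compactly supported $w\in L^1(\R^n)$, set $U_w:=k*w$. Then $\Ns u=-c_{n,s}U_u$ outside $\overline\Omega$. The function $U_w$ is real-analytic outside $\supp w$, with
\begin{equation}\label{eq:deriv}
|\nabla^jU_w(x)|\le C(n,s,j)\dist(x,\supp w)^{-a-j}\,\|w\|_1 .
\end{equation}
If $w\ge0$, then $U_w:\R^n\to[0,+\infty]$ is lower semicontinuous. Finally, suppose that every point of $\overline A$ is the vertex of a finite open cone contained in $A$. Integrating~\eqref{eq:lower} over a smaller cone gives
\begin{equation}\label{eq:infinite}
U_{\tau_A}=+\infty\quad\text{on }\overline A .
\end{equation}

\section{Proof of the symmetry results}\label{sec:sym}

In this section and the next, $u$ solves~\eqref{eq:semi}, $U:=U_u$ and $M:=\|u\|_1$. The numbers $D,L,M_0$ are as in Theorem~\ref{th:osc}. We place the origin at the barycenter of $u$, so that
\[
\int y\,u(y)\,dy=0\qquad\text{and}\qquad\Omega\subseteq B_D .
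\]
For a direction $\omega\in\mathbb S^{n-1}$ and $\lambda\in\R$, we write
\[
h(y):=y\cdot\omega-\lambda,\qquad H_\lambda:=\{h>0\},\qquad \sigma_\lambda(y):=y-2h(y)\omega,
\]
and
\[
v:=u-u\circ\sigma_\lambda,\qquad v^\pm:=\max\{\pm v,0\}\,\one_{H_\lambda},\qquad e(\lambda):=\|v^+\|_1 .
\]
Thus $e(\lambda)$ measures the failure of the usual moving plane inequality. It is continuous in $\lambda$ and vanishes for $\lambda\ge D$. The functions $v^+$ and $v^-$ vanish outside $\Omega$ and $\sigma_\lambda(\Omega)$, respectively.

We use two identities. By the choice of the origin,
\begin{equation}\label{eq:moment}
\int(v^--v^+)h=-\int uh=M\lambda,\qquad\text{and so}\qquad\int v^-h\ge M\lambda .
\end{equation}
Since $|\sigma_\lambda(x)-y|^2-|x-y|^2=4h(x)h(y)$, we also have
\begin{equation}\label{eq:kernel}
k(x-y)-k(\sigma_\lambda(x)-y)=2a\,h(x)h(y)\,W(x,y),
\end{equation}
where
\[
W(x,y):=\int_0^1\big(\theta|x-y|^2+(1-\theta)|\sigma_\lambda(x)-y|^2\big)^{-\frac{a+2}2}d\theta=W(x,\sigma_\lambda(y)).
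\]
This is an exact form of the kernel estimate used in~\cite{CFMN,GSW}.

\begin{lemma}\label{lem:chord}
Let $\lambda>0$ and $x\in H_\lambda$. Suppose that $|x-y|$ and $|\sigma_\lambda(x)-y|$ lie in an interval $[d_1,d_2]\subseteq(0,+\infty)$ for all $y\in\Omega$. Then
\[
\frac{U(\sigma_\lambda(x))-U(x)}{|\sigma_\lambda(x)-x|}\ge a\left(\frac{M\lambda}{d_2^{a+2}}-\frac{D\,e(\lambda)}{d_1^{a+2}}\right).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:kernel}, the left-hand side equals $a\int(v^--v^+)\,h\,W(x,\cdot)$. On $\Omega\cup\sigma_\lambda(\Omega)$ we have $d_2^{-a-2}\le W(x,\cdot)\le d_1^{-a-2}$, and on $\Omega$ we have $h\le D$. Now apply~\eqref{eq:moment}.
\end{proof}

The next lemma controls $e$ when the reflection property is known only for a subset of $\Omega$. It uses the testing technique for antisymmetric functions of~\cite{FJ,JW}. As in the quantitative maximum principles of~\cite{DPTV1,DPTV2}, the nonlocal interaction supplies a positive term.

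\begin{lemma}\label{lem:planes}
There is $K>0$, depending only on $n,s,D,L,M_0$, with the following property. Let $O\subseteq\Omega$ be open, $\mu:=\|\tau_\Omega-\tau_O\|_1$ and $\lambda_0\ge K\mu$. If $\sigma_\lambda(O\cap H_\lambda)\subseteq\Omega$ for all $\lambda>\lambda_0$, then
\[
e(\lambda)\le K\mu\qquad\text{for all }\lambda\ge\lambda_0 .
\]
\end{lemma}

\begin{proof}
Fix $\lambda>\lambda_0$ and write $\sigma=\sigma_\lambda$, $H=H_\lambda$. For $x,y\in H$ we have $k(x-\sigma(y))\le k(x-y)$ and $2v(x)=(v(x)-v(y))+(v(x)-v(\sigma(y)))$. It follows that $v\one_H\in H^s(\R^n)$, and hence $v^\pm\in H^s(\R^n)$.

If $x\in\Omega\cap H$ and $y\in\sigma(\Omega)\cap H$, then $|x-y|\le|\sigma(x)-y|\le D$. So~\eqref{eq:moment} and~\eqref{eq:kernel} give
\begin{equation}\label{eq:gain}
c_{n,s}\int v^-(y)\big(k(x-y)-k(\sigma(x)-y)\big)\,dy\ge\beta\lambda h(x)\qquad\text{for }x\in\Omega\cap H,
\end{equation}
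with $\beta:=2a\,c_{n,s}M_0D^{-a-2}$. Define
\[
A:=\{x\in\Omega\cap H\mid Lv^+(x)>\beta\lambda h(x)\},\quad m:=L(\tau_\Omega-\tau_O),\quad\psi:=L\,\G(\one_Av^+),
\]
and $\phi:=\max\{v^+-m-\psi,0\}$. Both $m$ and $\psi$ are non-negative. By comparison $u\le L\tau_\Omega$, so $v^+\le m$ outside $O$. Hence $\phi$ vanishes a.e.\ outside $O\cap H\cap\{v>0\}$, which is a subset of $\Omega\cap\sigma(\Omega)$. Therefore
\[
\cE(m,\phi)=0\qquad\text{and}\qquad\cE(v,\phi)=\int\big(f(u)-f(u\circ\sigma)\big)\phi\le L\int v^+\phi .
\]
Write $v=v^+-v^--v^+\circ\sigma+v^-\circ\sigma$. Applying~\eqref{eq:disjoint} to the last three terms and using~\eqref{eq:gain}, we find $\cE(v,\phi)\ge\cE(v^+,\phi)+\beta\lambda\int h\phi$. Consequently,
\[
\cE(v^+,\phi)\le\int(Lv^+-\beta\lambda h)\phi\le L\int_Av^+\phi=\cE(m+\psi,\phi),
\]
and the comparison principle yields
\begin{equation}\label{eq:pointwise}
v^+\le m+L\,\G(\one_Av^+).
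\end{equation}

Splitting $A$ along $\{h=\eta\}$, we get $|A|\le(2D)^{n-1}\eta+Le(\lambda)/(\beta\lambda\eta)$ for every $\eta>0$. By~\eqref{eq:green}, there is thus $\kappa>0$, depending only on $n,s,D,L,M_0$, such that $e(\lambda)\le\kappa\lambda$ implies $L\|\G\one_A\|_\infty\le1/2$. In that case we integrate~\eqref{eq:pointwise} over $A$ and use the symmetry of $\G$ to obtain $\int_Av^+\le2L\mu$. Integrating~\eqref{eq:pointwise} over $\R^n$ then shows that
\[
e(\lambda)\le\kappa\lambda\quad\Longrightarrow\quad e(\lambda)\le K_1\mu,\qquad K_1:=L+2L^2\|\tau_{B_D}\|_\infty .
\]
Take $K:=\max\{K_1,2K_1/\kappa\}$, so that $K_1\mu\le\kappa\lambda/2$ for $\lambda>\lambda_0$. The set of $\lambda>\lambda_0$ with $e(\lambda)\le\kappa\lambda$ is then non-empty, closed and open in $(\lambda_0,+\infty)$. It is therefore the whole interval. The case $\lambda=\lambda_0$ follows by continuity.
\end{proof}

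A \emph{chord} of a set $\Gamma$ in the direction $\omega$ is a pair of distinct points $x,x'\in\Gamma$ with $x'-x$ parallel to $\omega$. Its \emph{length} is $|x'-x|$, and its \emph{height} is $(x+x')\cdot\omega/2$. The following lemma is a quantitative variant of~\cite[Lemma~3.1]{GSW}. It needs no regularity of the parallel set.

\begin{lemma}\label{lem:geom}
Let $A$ be a non-empty bounded open set satisfying~\eqref{eq:E}, let $\Gamma:=\{\dist(\cdot,A)=t\}$, and let $\lambda_0,\ell\ge0$. Suppose that all chords of $\Gamma$ in the direction $\omega$ with height greater than $\lambda_0$ have length at most $\ell$. Then:
\begin{enumerate}
\item If $\lambda\ge\lambda_0$, $\xi\in A\cap H_\lambda$ and $\dist(\xi,\partial A)>\ell$, then $\sigma_\lambda(\xi)\in A$.
\item If the assumption holds for every $\omega$, then $R:=\sup_A|\cdot|$ and $r:=\min_{\partial A}|\cdot|$ satisfy $R-r\le\max\{2\lambda_0,\ell\}$.
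\item If it holds for every $\omega$ with $\ell=0$, then $\rho(A)\le4\lambda_0$, and $A$ is a ball when $\lambda_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:short}
\lambda\ge\lambda_0,\quad\xi\in A\cap H_\lambda,\quad p:=\sigma_\lambda(\xi)\in\partial A\qquad\Longrightarrow\qquad|\xi-p|<\ell .
\end{equation}
Choose $x\in\Gamma$ with $|x-p|=t$. The points $\sigma_\lambda(x)$ and $x+\xi-p$ lie on the line $x+\R\omega$. They are at distance $t$ from the interior point $\xi$, hence at distance less than $t$ from $A$. Let $x'$ be the last point of this line, in the direction $\omega$, with $\dist(x',A)\le t$. Then $x'\in\Gamma$, and $x'$ lies strictly beyond both points. So the chord $x,x'$ has height greater than $\lambda$ and length greater than $|\xi-p|$. This proves~\eqref{eq:short}.

If (1) failed, there would be $\lambda'\in[\lambda,\xi\cdot\omega)$ with $\sigma_{\lambda'}(\xi)\in\partial A$, contrary to~\eqref{eq:short}.

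For (2), note that any two points with $|\xi|>|p|$ satisfy $\xi\in H_\lambda$ and $p=\sigma_\lambda(\xi)$, where
\begin{equation}\label{eq:bisector}
\omega=\frac{\xi-p}{|\xi-p|},\qquad\lambda=\frac{|\xi|^2-|p|^2}{2|\xi-p|}\ge\frac{|\xi|-|p|}2 .
\end{equation}
If $\xi\in A$, $p\in\partial A$ and $|\xi|-|p|>2\lambda_0$, then~\eqref{eq:short} gives $|\xi|-|p|\le|\xi-p|<\ell$.

For (3), suppose first that $0\in A$. Then $B_r\subseteq A\subseteq B_R$, and (2) applies. If $0\notin A$, we use (1) with $\omega=\xi/|\xi|$ and $\lambda=|\xi|/2$ to see that $|\xi|<2\lambda_0$ for all $\xi\in A$. In this case $\lambda_0>0$ and $\rho(A)\le\diam(A)\le4\lambda_0$.
\end{proof}

\begin{proposition}\label{prop:height}
If $\Omega$ satisfies~\eqref{eq:E}, then every chord of $\Gamma_t$, in any direction, has height at most $(D+t)^{a+2}[U]_{\Gamma_t}/(aM)$.
\end{proposition}

\begin{proof}
Let $\lambda_\star$ be the supremum of the heights in the direction $\omega$. We may assume that $\lambda_\star>0$. Lemma~\ref{lem:geom}(1) with $\ell=0$ and Lemma~\ref{lem:planes} with $O=\Omega$ give $e(\lambda_\star)=0$. Apply Lemma~\ref{lem:chord}, with $d_1=t$ and $d_2=D+t$, to chords whose heights tend to $\lambda_\star$. Since $e$ is continuous, we get $[U]_{\Gamma_t}\ge aM\lambda_\star(D+t)^{-a-2}$.
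\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sym}]
By Proposition~\ref{prop:height}, no chord of $\Gamma_t$ has positive height. Lemma~\ref{lem:geom}(3) applies with $\lambda_0=0$.
\end{proof}

For Theorem~\ref{th:analytic}, we extend~\eqref{eq:over} to the whole outer normal image by analytic continuation. From that point one could invoke~\cite[Theorem~1.2]{Akb}; we finish directly with the lemmas above.

\begin{proof}[Proof of Theorem~\ref{th:analytic}]
Let $\nu$ be the outer normal, $\Psi(y):=y+t\nu(y)$ for $y\in\partial\Omega$, and let $c$ be the value of $U$ on $\Gamma_t$. Let $y_0$ maximize $|y|$ on $\partial\Omega$. The principal curvatures at $y_0$ are positive, and the tangent plane at $y_0$ meets $\overline\Omega$ only at $y_0$. Hence, for $y$ near $y_0$, the tangent plane at $y$ supports $\Omega$, so that $\Psi(y)\in\Gamma_t$. Moreover, $d\Psi(y)$ maps $T_y\partial\Omega$ onto itself. Thus, near $y_0$,
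\begin{equation}\label{eq:normal}
U(\Psi(y))=c\qquad\text{and}\qquad\nabla U(\Psi(y))\in\R\,\nu(y).
\end{equation}
Consider the open set of points of $\partial\Omega$ near which~\eqref{eq:normal} holds, and let $y$ belong to its closure. Lower semicontinuity gives $U(\Psi(y))\le c$, so $\Psi(y)\notin\overline\Omega$ by~\eqref{eq:infinite}. Therefore $U\circ\Psi$ and the tangential part of $(\nabla U)\circ\Psi$ are analytic near $y$, and~\eqref{eq:normal} holds near $y$. By connectedness, \eqref{eq:normal} holds on all of $\partial\Omega$, and $\Psi(\partial\Omega)\cap\overline\Omega=\varnothing$.

Fix $\omega$, and let $\lambda_\star$ be the least number such that $\sigma_\lambda(\Omega\cap H_\lambda)\subseteq\Omega$ for all $\lambda>\lambda_\star$. Suppose that $\lambda_\star>0$. Then $e(\lambda_\star)=0$ by Lemma~\ref{lem:planes}. Write $\sigma=\sigma_{\lambda_\star}$ and $H=H_{\lambda_\star}$. The classical alternative for the critical position, see~\cite[Section~5.2]{Fra}, leaves two cases.

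In the first, there is $y\in\partial\Omega\cap H$ with $\sigma(y)\in\partial\Omega$ and $\nu(y)\cdot\omega\ge0$, and the normals at $y$ and $\sigma(y)$ are mirror images. Then $x:=\Psi(y)\in H$ and $\sigma(x)=\Psi(\sigma(y))$. Lemma~\ref{lem:chord} gives $U(\sigma(x))>U(x)$, contrary to~\eqref{eq:normal}.

In the second, there is $y\in\partial\Omega\cap\partial H$ with $\nu(y)\cdot\omega=0$. Then $\Psi(y)\in\partial H$. Applying Lemma~\ref{lem:chord} at $\Psi(y)+\eps\omega$ and letting $\eps\to0^+$, we get $\omega\cdot\nabla U(\Psi(y))<0$, again contrary to~\eqref{eq:normal}.

So $\lambda_\star\le0$ for every $\omega$. By~\eqref{eq:bisector}, $\xi\in\Omega$ and $|p|<|\xi|$ imply $p\in\Omega$. Hence $\Omega$ is a ball.
\end{proof}

\section{Proof of the stability results}\label{sec:stab}

\begin{proof}[Proof of Theorem~\ref{th:lip}]
Combine Proposition~\ref{prop:height}, for $D=\diam(\Omega)$, with Lemma~\ref{lem:geom}(3).
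\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:osc}]
Constants $C$ depend only on the data $n,s,t,D,L,M_0$. Note that $u\le L\tau_{B_D}\le C$. Put $\delta:=\osc_{\Gamma_t}U$. By Theorem~\ref{th:sym} and the bound $\rho(\Omega)\le D$, we may assume that $0<\delta\le\delta_0$, where $\delta_0$ is small in terms of the data.

\smallskip
\emph{Step 1: $\Omega$ is close to a ball.} Let $\eps>0$ be small. We show that, if $\delta_0$ is small in terms of $\eps$ and the data, then
\begin{equation}\label{eq:rough}
B_{R-2\eps}\subseteq\Omega\subseteq B_R,\qquad\text{where }\ 1/C\le R:=\sup_\Omega|\cdot|\le D .
\end{equation}
For $\ell\in(0,\eps)$, let $O:=\{\xi\in\Omega\mid\dist(\xi,\partial\Omega)>\ell\}$. By~\eqref{eq:upper}, we have $\tau_\Omega-\tau_O\le C\ell^s$ outside $O$, and hence everywhere by comparison. So $\mu:=\|\tau_\Omega-\tau_O\|_1\le C\ell^s$. Fix $\ell$, in terms of $\eps$ and the data, such that
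\[
K\mu\le\eps\qquad\text{and}\qquad K\mu<\vartheta:=\frac{M_0\eps}{2D}\Big(\frac t{D+t}\Big)^{a+2}.
\]
Given $\omega$, let $\lambda_0$ be the least number in $[\eps,+\infty)$ such that $e\le\vartheta$ on $[\lambda_0,+\infty)$. By Lemma~\ref{lem:chord}, a chord of $\Gamma_t$ with height greater than $\lambda_0$ has length at most $2(D+t)^{a+2}\delta/(aM_0\eps)$. This is at most $\ell$ if $\delta_0$ is small. Lemmas~\ref{lem:geom}(1) and~\ref{lem:planes} now give $e(\lambda_0)\le K\mu<\vartheta$. Since $e$ is continuous, the minimality of $\lambda_0$ forces $\lambda_0=\eps$.

This holds for all $\omega$, so Lemma~\ref{lem:geom}(2) shows that $\partial\Omega$ does not meet $\{|x|<R-2\eps\}$. As $M_0\le C|\Omega|$, we have $R\ge1/C$, and for small $\eps$ the set $\Omega$ cannot be contained in $B_R\setminus B_{R-2\eps}$. This proves~\eqref{eq:rough}.

\smallskip
\emph{Step 2: a convex set parallel to a level set of $U$.} Take $\eps\le t/8$. By~\eqref{eq:rough}, $\Gamma_t$ lies in $\{R+t-2\eps\le|x|\le R+t\}$ and meets every ray from the origin. On the shell $S:=\{R+t/2\le|x|\le R+2t\}$ we have $\|U\|_{C^3(S)}\le C$ by~\eqref{eq:deriv}, and
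\[
\frac x{|x|}\cdot\nabla U(x)=-a\int u(y)\,\frac{x\cdot(x-y)}{|x|\,|x-y|^{a+2}}\,dy\le-\frac1C .
\]
Let $c$ be a value taken by $U$ on $\Gamma_t$. For small $\delta_0$, the set $\Gamma':=S\cap\{U=c\}$ is therefore a smooth radial graph $\{g(\theta)\theta\mid\theta\in\mathbb S^{n-1}\}$ with $\|g\|_{C^3}\le C$. Furthermore, each point of $\Gamma_t$ is within $\eta:=C\delta$ of the point of $\Gamma'$ on the same ray. In particular $|g-(R+t)|\le2\eps+\eta$.

By interpolation, $g-(R+t)$ is as small as we wish in $C^2$. We fix $\eps$, and then $\delta_0$, so that $\eta\le R/4$ and so that $\Gamma'$ bounds a convex open set $G\supseteq B_{t+R/2}$ whose principal radii of curvature exceed $t+R/2$. By Blaschke's rolling theorem, see~\cite[Section~3.2]{Sch}, we have $G=Q+B_{t+R/2}$ for a compact convex set $Q$, and $0\in Q$. We now redefine
\[
O:=Q+B_{R/2-\eta}.
\]
This set is open and convex, it contains $B_{R/4}$, and $\Gamma'=\{\dist(\cdot,O)=t+\eta\}$. We claim that
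\begin{equation}\label{eq:sandwich}
O\subseteq\Omega\subseteq O+B_{2\eta}\subseteq(1+8\eta/R)\,O .
\end{equation}
By~\eqref{eq:E}, each point of $\partial\Omega$ is within $t+\eta$ of $\Gamma'$, and so does not belong to $O$. As $O$ is connected and $0\in O\cap\Omega$, the first inclusion follows. Next, $\Omega+B_t$ lies in the convex hull of its boundary $\Gamma_t$, hence in the closure of $G+B_\eta=O+B_{t+2\eta}$. Comparing support functions gives the second inclusion. The third holds because $O$ is convex and contains $B_{R/4}$. From~\eqref{eq:sandwich} and scaling,
\[
\mu:=\|\tau_\Omega-\tau_O\|_1\le\big((1+8\eta/R)^a-1\big)\|\tau_O\|_1\le C\delta .
\]

\smallskip
\emph{Step 3: conclusion.} Given $\omega$, let $\lambda_\star$ be the supremum of the heights of the chords of $\Gamma'$. We claim that $\lambda_\star\le C\delta$. This is clear if $\lambda_\star\le K\mu$, so assume the contrary. Being convex, $O$ satisfies the exterior sphere condition of radius $t+\eta$. Lemma~\ref{lem:geom}(1), applied to $O$ with $\ell=0$, gives
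\[
\sigma_\lambda(O\cap H_\lambda)\subseteq O\subseteq\Omega\qquad\text{for }\lambda\ge\lambda_\star .
\]
Hence $e(\lambda_\star)\le K\mu$ by Lemma~\ref{lem:planes}. Apply Lemma~\ref{lem:chord}, with $d_1=t/2$ and $d_2=2D+2t$, to chords of $\Gamma'$ whose heights tend to $\lambda_\star$. Since $U$ is constant on $\Gamma'$, we obtain $\lambda_\star\le Ce(\lambda_\star)\le C\delta$, as claimed.

Lemma~\ref{lem:geom}(3) now gives $\rho(O)\le C\delta$. By~\eqref{eq:sandwich}, $\rho(\Omega)\le\rho(O)+2\eta\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:twosided}]
The second inequality follows from Theorem~\ref{th:osc} once $\|u\|_1$ is bounded from below. We use Kneser's inequality~\cite{Kne}
\[
|\Gamma+B_{\kappa t}|\le\kappa^n|\Gamma+B_t|\qquad\text{for bounded $\Gamma$ and }\kappa\ge1 .
\]
(For finite $\Gamma$ it holds in each Voronoi cell, by convexity, and the general case follows by exhaustion.) Let $r_0$ be the inradius of $\Omega$. By~\eqref{eq:E}, $\Omega\subseteq(\Gamma_t+B_{t+2r_0})\setminus(\Gamma_t+B_t)$, and so
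\[
|\Omega|\le\big((1+2r_0/t)^n-1\big)|B_{D+2t}| .
\]
Thus $r_0\ge1/C$ and $\|u\|_1\ge\|\tau_{B_{r_0}}\|_1\ge1/C$.

For the first inequality, suppose after a translation that $B_r\subseteq\Omega\subseteq B_R$. If $R-r>t/2$, then $\osc_{\Gamma_t}U\le t^{-a}\|u\|_1\le C(R-r)$. Otherwise, $\tau_{B_r}\le u\le\tau_{B_R}$ gives $\|u-\tau_{B_R}\|_1\le C(R-r)$. The set $\Gamma_t$ lies in the shell $\{r+t\le|x|\le R+t\}$, which is at distance at least $t/2$ from $B_R$. By~\eqref{eq:deriv}, on this shell $U$ differs by at most $C(R-r)$ from $U_{\tau_{B_R}}$, which is radial and has gradient at most $C$. Hence $\osc_{\Gamma_t}U\le C(R-r)$ in this case too.
\end{proof}

\begin{remark}
The exponent in Theorem~\ref{th:lip} is optimal as well. Let $\Omega$ be the ellipsoid with semi-axes $1+\eps,1,\dots,1$, and let $u=\tau_\Omega$. Then $\rho(\Omega)=\eps$ and $\|u-\tau_{B_1}\|_1\le C\eps$. Moreover, $\Gamma_t$ is a radial graph within $C\eps$ of a sphere in $C^1$. So $[\Ns u]_{\Gamma_t}\le C\eps$ by~\eqref{eq:deriv}.
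\end{remark}

\section{Construction of the counterexample}\label{sec:counter}

We first find a set $\Omega_0$ whose potential has a level surface with one inward conical point. We then add to $\Omega_0$ a thin shell at distance $t$ inside this surface, and thin sheets which come within distance $t$ of the rest of the enclosed region. The conical point allows the shell to have an opening, so that no cavity is created. The additions change the potential slightly, and a fixed point argument accounts for this.

Sets and functions on $\R^n$ will be invariant under the action of $O(n-1)$ on the first $n-1$ coordinates. We identify them with their traces on the plane $\Pi:=\{(r,0,\dots,0,z)\}$, with coordinates $(r,z)\in\R^2$. These traces are \emph{symmetric}, that is, invariant under $(r,z)\mapsto(-r,z)$. Distances to invariant sets and gradients of invariant functions can be computed in $\Pi$. Torsion functions and potentials are always taken in $\R^n$.

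\subsection{A level curve with a corner.}

\begin{lemma}\label{lem:core}
There are an invariant open set $\Omega_0\subseteq B_1$, whose trace is a piecewise smooth Jordan domain with $(0,-1)\in\partial\Omega_0$, a point $p=(0,z_0)\in B_1$, and a symmetric Jordan curve $J\ni p$ with interior $Y\supseteq\overline{\Omega_0}$, such that $V:=U_{\tau_{\Omega_0}}/\|\tau_{\Omega_0}\|_1$ satisfies:
\begin{enumerate}
\item $V$ is constant on $J$, and $\nabla V\ne0$ on $J\setminus\{p\}$;
\item $\nabla V(p)=0$ and $\partial_{rr}V(p)>0>\partial_{zz}V(p)$;
\item near $p$, the set $\Pi\setminus Y$ coincides with $\{V\le V(p),\ z\ge z_0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S:=\{|x|=1,\ z\le0\}$ and $\Sigma:=\{|x|=1,\ z=0\}$. Let $V_*$ be the convolution of $k$ with the invariant probability measure on $\Sigma$. Then $z\,\partial_zV_*<0$ for $z\ne0$, and
\[
V_*(0)=1,\qquad\partial_{zz}V_*(0)=-a,\qquad\partial_{rr}V_*(0)=a\Big(\frac{a+2}{n-1}-1\Big)>0 .
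\]
On $B_1\cap\{z=0\}$, the function $V_*$ is radial and strictly subharmonic in $n-1$ variables. So $r\,\partial_rV_*(r,0)>0$ for $0<|r|<1$. Thus the origin is the only critical point of $V_*$ in $\overline{B_1}\setminus\Sigma$, and it is non-degenerate.

For small $0<\eps'<\eps$, set
\[
\Omega_0:=\{x\in B_1\mid\dist(x,\Sigma)<\eps\}\cup\{x\in B_1\mid\dist(x,S)<\eps'\}.
\]
As $\eps'\to0$, Lemma~\ref{lem:cont} shows that $\tau_{\Omega_0}$ tends to the torsion function of the first of these two sets. We can therefore let $\eps,\eps'\to0$ along a sequence for which $\tau_{\Omega_0}/\|\tau_{\Omega_0}\|_1$ converges weakly to the invariant probability measure on $\Sigma$. Then $V\to V_*$ in $C^2_{\rm loc}(\R^n\setminus S)$. Also, eventually $V>2$ on a fixed open neighborhood $\mathcal O$ of $\Sigma$. Indeed, $V_*=+\infty$ on $\Sigma$, and the convolutions with each truncated kernel $\min\{k,j\}$ converge locally uniformly.

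Fix $\eps_0>0$ with $\{|x|=1,\ |z|\le\eps_0\}\subseteq\mathcal O$. The compact set $\{|x|\le1,\ z\ge-\eps_0\}\setminus\mathcal O$ does not meet $S$. Far enough along the sequence, $V$ has exactly one critical point $p$ in this set. By symmetry $p=(0,z_0)$. Moreover $|z_0|<\eps_0$, $c:=V(p)<2$, (2) holds, and $V(r,z_0)>c$ whenever $r\ne0$ and $(r,z_0)\in\overline{B_1}$. For the last property, use $\partial_{rr}V>0$ near the origin, $V>2$ in $\mathcal O$, and uniform convergence elsewhere. We fix such an $\Omega_0$.

Let $Q:=\{|x|\le1,\ z\le z_0\}$. By~\eqref{eq:infinite}, $V=+\infty$ on $\overline{\Omega_0}\supseteq S$. Hence $V>c$ on $\partial Q\setminus\{p\}$. The closed set $F:=\{V\le c\}\setminus\operatorname{int}Q$ is thus disjoint from $\overline{\Omega_0}$ and meets $Q$ only at $p$. At points of $F$ with $|x|\ge1$ we have $x\cdot\nabla V<0$, because $\Omega_0\subseteq B_1$. So $p$ is the only critical point of $V$ in $F$.

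It follows that the compact set $F\cap\{V=c\}\subseteq\Pi$ is a smooth curve away from $p$. Near $p$ it consists of the two upper half-branches of the level set through the saddle. Its component $J$ containing $p$ is therefore a symmetric Jordan curve, and (1) holds.

The connected set $(Q\cup\overline{\Omega_0})\setminus\{p\}$ lies in one component of $\Pi\setminus J$. The upper sector at $p$, where $V<c$, lies in the other. If the latter component were bounded, $V$ would have an interior minimum in it, which would be a second critical point in $F$. So it is unbounded. This gives $\overline{\Omega_0}\subseteq Y$ and (3).
\end{proof}

\subsection{Parallel curves and their perturbations.}

Parametrize $J$ with constant speed by $\gamma:[-1,1]\to\Pi$, with $\gamma(\pm1)=p$. Then $\gamma(-\zeta)$ is the mirror image of $\gamma(\zeta)$, and we call such a parametrized curve symmetric. In particular, $J$ meets the axis only at $\gamma(0)$ and $p$, and $Y$ meets it in the open segment between these points. We orient $\gamma$ so that $r>0$ on $\gamma((0,1))$. We continue $\gamma$ smoothly through $p$, along the two branches of the level set, to a neighborhood of $I:=[-1-2\eta,1+2\eta]$, with $\eta>0$ small.

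Let $N$ be the smooth unit normal which points into $Y$ on $(-1,1)$, and put
\[
X(\zeta,\varrho):=\gamma(\zeta)+\varrho N(\zeta),\qquad d:=\dist(\cdot,\Pi\setminus Y).
\]
By Lemma~\ref{lem:core}, there is $\alpha\in(0,\pi/2)$ such that
\[
\gamma'(1)/|\gamma'(1)|=-(\cos\alpha,\sin\alpha),\qquad N(1)=(\sin\alpha,-\cos\alpha).
\]
We call a smooth curve on $I$ \emph{admissible} if it is symmetric, sends $\pm1$ to the axis, and is sufficiently close to $\gamma$ in $C^2$. Since $\gamma$ crosses the axis transversally, an admissible curve again traces a Jordan curve on $[-1,1]$. So it has its own $J,Y,X,d,\alpha$.

\begin{lemma}\label{lem:tube}
There is $T>0$, independent of small $\eta$, such that the following statements hold for every admissible curve and all $\varrho\in(0,T]$.
\begin{enumerate}
\item $|X(\zeta,\varrho)-\gamma(\zeta')|>\varrho$ for distinct $\zeta,\zeta'\in[-1/2,1+2\eta]$.
\item $X(\zeta,\varrho)\in\{r>0\}$ for $0<\zeta\le1$, and $d(X(\zeta,\varrho))=\varrho$ for $|\zeta|\le1$. If $\zeta>1$ and $X(\zeta,\varrho)\in\{r>0\}$, then $\dist(X(\zeta,\varrho),J)\ge\varrho$.
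\item If $0<d(x)\le\varrho\cos\alpha$, then $|x-X(\zeta,\varrho)|<\varrho$ for some $|\zeta|\le1$. Moreover, along the ray from a nearest point of $J$ through $x$, the function $d$ grows with unit speed at least until it reaches $T\cos\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[-1/2,1+2\eta]$ the curves are embedded, with
\[
|N(\zeta)\cdot(\gamma(\zeta')-\gamma(\zeta))|\le C|\gamma(\zeta')-\gamma(\zeta)|^2
\]
for a uniform $C$. This gives (1) when $2CT<1$.

For $0<\zeta\le1/2$, the first claim of (2) follows from (1) with $\zeta'=-\zeta$. For $1/2\le\zeta\le1$ it holds when $T$ is small, because the curve then touches the axis only at $\zeta=1$, where $N$ has positive $r$-component. The other claims follow from (1), since the distance from a point of $\{r\ge0\}$ to $J$ is attained on $\gamma([0,1])$.

For (3), let $q\in J$ be nearest to $x$. If $q=\gamma(\zeta)$ with $|\zeta|<1$, then $x=X(\zeta,d(x))$, and both claims follow from (2). Otherwise $q=\gamma(1)$, and by symmetry we may write $x=q+d(x)(\sin\varphi,-\cos\varphi)$ with $\varphi\in[0,\pi]$. Minimality gives $(x-q)\cdot\gamma'(1)\ge0$, that is, $\varphi\le\alpha$. Therefore
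\[
|x-X(1,\varrho)|^2\le d(x)^2+\varrho^2-2d(x)\varrho\cos\alpha<\varrho^2 .
\]
The points having $q$ as a nearest point of $\Pi\setminus Y$ form a convex set. By (2), it contains the triangle with vertices $q$ and $X(\pm1,T)$. This triangle contains the initial segment of length $T\cos\alpha$ of the ray.
\end{proof}

We now fix $t$ and $\eta$, using the original curve $\gamma$. Choose a compact connected subset of $Y$ containing $\overline{\Omega_0}$, the set $\{d\ge T\cos\alpha\}$, and the segment from $X(0,T)$ to $(0,-1)$. Fix $t>0$ such that $d>4t$ on this subset. By Lemma~\ref{lem:tube},
\begin{equation}\label{eq:inner}
\{d>t\}\text{ is connected},\qquad Y=\{d>t\}+B_t,
\end{equation}
and $d>t$ on the segment from $X(0,2t)$ to $(0,-1)$. Set
\[
Z:=\{d\ge t/2\},\qquad\cR:=I\times[t/2,3t],\qquad\cR':=[-1-\eta,1+\eta]\times[t,2t].
\]
Fix $\eta$ so small that $\gamma(I)\cap Z=\varnothing$, that $d<4t$ on $X(\cR)$, and that $X$ maps $\cR\cap\{\zeta>0\}$ into $\{r>0\}$. By Lemma~\ref{lem:tube} and symmetry, $X$ is then a smooth embedding of $\cR$ into $Z\setminus\overline{\Omega_0}$.

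Let $w_0:=\tau_{\Omega_0}$, and for $\theta>0$ consider the closed convex set
\[
\mathcal K_\theta:=\{w\in L^1(\R^n)\mid w\text{ is invariant},\ w=0\text{ outside }Z,\ \|w-w_0\|_1\le\theta\}.
\]

\begin{lemma}\label{lem:perturb}
For small $\theta$ there are admissible curves $\gamma_w$, $w\in\mathcal K_\theta$, depending continuously on $w$ in $C^2(I)$, such that $\gamma_{w_0}=\gamma$ and $U_w\circ\gamma_w$ is constant.
\end{lemma}

\begin{proof}
By~\eqref{eq:deriv}, all derivatives of $U_w$ near $\gamma(I)$ depend continuously on $w$. So $U_w$ has a critical point $p_w=(0,z_w)$ near $p$, which depends continuously on $w$. Let $c_w:=U_w(p_w)$. Since $U_w$ is even in $r$, Taylor's formula applied to $U_w(r,z)-U_w(0,z)$ and to $U_w(0,z)-c_w$ gives, in a fixed neighborhood of $p$,
\[
U_w-c_w=r^2A_w-(z-z_w)^2B_w=\ell_w^+\,\ell_w^-,\qquad\ell_w^\pm:=r\sqrt{A_w}\pm(z-z_w)\sqrt{B_w}.
\]
Here $A_w$ and $B_w$ are smooth and positive, and all their derivatives depend continuously on $w$. For $\zeta$ near $1$, the curve $\gamma$ parametrizes the regular level set $\{\ell^-_{w_0}=0\}$.

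By the implicit function theorem, we solve $\ell_w^-(X(\zeta,\varrho))=0$ for $\zeta$ near $1$, and $U_w(X(\zeta,\varrho))=c_w$ for $\zeta$ away from $\pm1$, with $\varrho=\varrho_w(\zeta)$ close to $0$. On the overlap $\ell_w^+\ne0$, so the two solutions agree. By symmetry, we obtain a smooth even function $\varrho_w$ on a neighborhood of $I$. The curve $X(\zeta,\varrho_w(\zeta))$ passes through $p_w$ at a parameter $\zeta_w$ close to $1$, and both $\varrho_w$ and $\zeta_w$ depend continuously on $w$. We set $\gamma_w(\zeta):=X(\zeta_w\zeta,\varrho_w(\zeta_w\zeta))$.
\end{proof}

We write $J_w,Y_w,X_w,d_w,\alpha_w$ for the objects associated with $\gamma_w$. As $w\to w_0$, we have $d_w\to d$ uniformly, $X_w\to X$ in $C^1(\cR)$, and $\alpha_w\to\alpha$.

\subsection{The domain.}

Put $\kappa:=\frac12t\cos\alpha$. By~\eqref{eq:inner} and compactness, there is a finite symmetric set $\mathcal Y\subseteq\Pi\cap\{d>t,\ r\ne0\}$ with
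\begin{equation}\label{eq:net}
\{d\ge\kappa/2\}\subseteq\mathcal Y+B_t .
\end{equation}

\begin{lemma}\label{lem:thin}
There is a compact set $E\subseteq\{d>t\}$ such that, for every $\eps>0$, some symmetric $C^\infty$ Jordan domain $P\subseteq\Pi$ satisfies
\[
\Omega_0\cup\mathcal Y\subseteq P\subseteq E\cup X(\cR'),\qquad X([-1,1]\times\{t\})\subseteq\partial P,\qquad\operatorname{area}(P\setminus\Omega_0)<\eps .
\]
\end{lemma}

\begin{proof}
The open set $\{d>t,\ r>0\}$ is connected, by~\eqref{eq:inner} and symmetry. Start with the union of $\overline{\Omega_0}$ and the segment from $(0,-1)$ to $X(0,2t)$. One at a time, join the points of $\mathcal Y\cap\{r>0\}$ to the set built so far by simple polygonal arcs in $\{d>t,\ r>0\}$, each stopped at its first contact. Then add the mirror images of these arcs. We obtain a symmetric compact connected set $E_0\subseteq\{d>t\}$ with connected complement and with the same area as $\Omega_0$. Let $E$ be a compact neighborhood of $E_0$ in $\{d>t\}$.

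The level curves of the Green function of $\Pi\setminus E_0$ with pole at infinity bound symmetric smooth Jordan domains which shrink to $E_0$. Choose one of them, $P_1\subseteq E$, with $\operatorname{area}(P_1\setminus\Omega_0)<\eps/2$. For small $\eps'>0$, the strip
\[
P_2:=X\big((-1-\eps',1+\eps')\times(t,t+\eps')\big)
\]
has small area, and its closure does not meet $E$, because $d$ is close to $t$ on it. Join $P_2$ to $P_1$ by a thin symmetric channel along the axis, from $X(0,t+\eps')$ to the first point of $\overline{P_1}$ above it. Since $X(0,2t)\in P_1$, this channel can be taken inside $X(\cR')$. Finally, round off the finitely many corners symmetrically. None of them lies on $X([-1,1]\times\{t\})$, and the resulting Jordan domain has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
By scaling, it suffices to treat the value of $t$ fixed above. Choose $\chi\in C_c^\infty(\operatorname{int}\cR)$, even in $\zeta$, with $\chi=1$ on $\cR'$. Define $\Phi_w:\Pi\to\Pi$ by
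\[
\Phi_w\circ X:=X+\chi\,(X_w-X)\ \text{ on }\cR,\qquad\Phi_w:=\mathrm{id}\ \text{ outside }X(\cR).
\]
This map is smooth, commutes with the reflection, and depends continuously on $w$ in $C^1$. Moreover $\Phi_{w_0}=\mathrm{id}$. We fix $\theta$ so small that, for all $w\in\mathcal K_\theta$,
\begin{gather}
\|\nabla(\Phi_w-\mathrm{id})\|_\infty\le1/2,\label{eq:c1}\\
d_w\ge t\quad\text{on }\Phi_w\big(E\cup X(\cR')\big),\label{eq:c2}\\
\kappa\le t\cos\alpha_w\qquad\text{and}\qquad\{d_w\ge\kappa\}\subseteq\Phi_w(\mathcal Y)+B_t .\label{eq:c3}
\end{gather}
Here~\eqref{eq:c2} holds on $\Phi_w(E)$ because $\min_Ed>t$. On $\Phi_w(X(\cR'))=X_w(\cR')$ it follows from Lemma~\ref{lem:tube}(2) and symmetry, since $X_w([1,1+\eta]\times[t,2t])$ stays in $Y_w\cap\{r>0\}$. The inclusion in~\eqref{eq:c3} follows from~\eqref{eq:net} and compactness. Note that $\theta$ has been fixed before $\eps$ and $P$.

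By~\eqref{eq:c1}, $\Phi_w$ is a diffeomorphism of $\Pi$. It fixes $\Omega_0$ pointwise and maps $Z$ onto itself. For $P$ as in Lemma~\ref{lem:thin}, let $\Omega_w\subseteq\R^n$ be the invariant set with trace $\Phi_w(P)$. Then
\[
\Omega_0\subseteq\Omega_w\subseteq Z\qquad\text{and}\qquad|\Omega_w\setminus\Omega_0|\le C\eps,
\]
with $C$ independent of $w$ and $\eps$.

The set $\Omega_w$ is smooth and its closure is diffeomorphic to $\overline{B_1}$. To see this, take a Riemann map $(\varphi_1,\varphi_2)$ from the unit disc onto $\Phi_w(P)$ which commutes with the reflection. It extends to a diffeomorphism of the closures, since the boundary is smooth. As $\varphi_1$ is odd and $\varphi_2$ is even in $r$, the map
\[
(x',z)\mapsto\big(\varphi_1(|x'|,z)\,x'/|x'|,\ \varphi_2(|x'|,z)\big)
\]
from $\overline{B_1}$ onto $\overline{\Omega_w}$ is smooth. The same argument applies to its inverse.

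Next, we claim that $\Omega_w+B_t=Y_w$. One inclusion is~\eqref{eq:c2}. For the other, let $x\in Y_w$. If $d_w(x)\ge\kappa$, then $\dist(x,\Omega_w)<t$ by~\eqref{eq:c3}. If $d_w(x)<\kappa$, the same follows from Lemma~\ref{lem:tube}(3), because $X_w([-1,1]\times\{t\})\subseteq\partial\Omega_w$. Taking boundaries, we get
\begin{equation}\label{eq:parallel}
\{\dist(\cdot,\Omega_w)=t\}=J_w\qquad\text{for every }w\in\mathcal K_\theta .
\end{equation}

By the first case of Lemma~\ref{lem:cont}, we can fix $\eps$, and with it $P$, so that $\|\tau_{\Omega_w}-w_0\|_1\le\theta$ for all $w\in\mathcal K_\theta$. Then $w\mapsto\tau_{\Omega_w}$ maps $\mathcal K_\theta$ into a precompact subset of itself. It is continuous by the second case of Lemma~\ref{lem:cont}, since $\Phi_w$ and $\Phi_w^{-1}$ depend continuously on $w$ in the uniform norm. Schauder's theorem provides $w\in\mathcal K_\theta$ with $w=\tau_{\Omega_w}$.

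Let $\Omega:=\Omega_w$ and $u:=w$. Then $u$ solves~\eqref{eq:torsion}. By~\eqref{eq:parallel}, $\Gamma_t$ is the invariant set with trace $J_w$, and by Lemma~\ref{lem:perturb} the function $\Ns u=-c_{n,s}U_w$ is constant on it. This set is a topological sphere, smooth except for the conical point $p_w$. In particular, $\Omega$ is not a ball.
\end{proof}

\end{document}
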